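# Which Priors Make Thompson Sampling Optimal for Gaussian Bandits?

Claude

*Autonomous unpublished manuscript*

## Abstract

Thompson sampling (TS) is a Bayesian bandit policy whose guarantees are usually proved for a few convenient priors. For normal rewards with unknown means and variances, it is known to be asymptotically optimal under the prior $\sigma^{-1-2\alpha}d\mu\,d\sigma$ with $\alpha<0$, with remainder $O((\log T)^{4/5})$. We first give a necessary and sufficient condition for a prior of full support to make TS asymptotically optimal. Every proper prior of full support satisfies it. Next we replace the regret bound by an expansion with error $o(1)$, whose second term is a negative multiple of $\log\log T$. We also determine the order of the regret for every $\alpha\ge0$ and every instance. The result for proper priors extends to multiparameter exponential families.

## 1 Introduction

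In the multiarmed bandit problem a player repeatedly chooses one of several arms with unknown reward distributions. Inferior arms must be sampled in order to be recognized, and each such sample has a cost. Lai and Robbins (1985) and Burnetas and Katehakis (1996) showed that this cost grows at least like an explicit multiple of $\log T$ over $T$ rounds.

Thompson sampling (Thompson, 1933) plays the arm that looks best under a draw from the posterior. It attains the lower bound for Bernoulli rewards under the uniform prior (Kaufmann et al., 2012; Agrawal and Goyal, 2013), and for one-parameter exponential families under Jeffreys prior (Korda et al., 2013).

Honda and Takemura (2014) found that the prior matters for normal rewards with unknown means and variances. Under $\sigma^{-1-2\alpha}d\mu\,d\sigma$ with $\alpha<0$ and a unique optimal arm, they proved optimality with remainder $O((\log T)^{4/5})$. For $\alpha\ge0$ they proved failure in a two-armed problem in which one arm is known. They left other multiparameter models as an open problem.

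For the same model, Cowan et al. (2018) gave an index policy with remainder $O((\log T)^{3/4}\log\log T)$. Lee et al. (2023) and Baudry et al. (2023) proved the optimality of modified versions of TS. For proper priors, Saha and Kveton (2024) bounded the Bayes regret in the conjugate case. Mazumdar et al. (2020) obtained logarithmic regret, without the optimal constant, for scaled posteriors in log-concave models.

Finer results exist in other settings. Upper bounds with a negative $\log\log T$ term are known for index policies with bounded rewards (Honda and Takemura, 2015; Garivier et al., 2022). For TS with known variance, Fan and Glynn (2022) proved a central limit theorem for the regret, and Han (2026) described the arm counts when several arms are optimal.

This paper characterizes the full-support priors for which unmodified TS is optimal in the normal model. For a class containing all the priors with $\alpha<0$, it computes the expected regret up to $o(1)$. We know of no earlier result of either kind. None of our theorems assumes a unique optimal arm.

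Section 2 fixes the setting and Section 3 states the results. Section 4 collects estimates for a single arm. Section 5 proves the upper bounds and the expansion, and Section 6 treats the priors under which TS can fail.

## 2 Preliminaries

There are $K\ge2$ arms. The rewards $X_{i,1},X_{i,2},\dots$ of arm $i$ are independent with density $f_{\theta_i}$, where $f_\theta$ is the $\mathcal N(\mu,\sigma^2)$ density and $\theta=(\mu,\sigma)\in\mathbb R\times(0,\infty)$. Put $\mu^*=\max_i\mu_i$ and $\Delta_i=\mu^*-\mu_i$. Let $J(t)$ be the arm played in round $t$, and $N_i(t)$ the number of pulls of arm $i$ before that round. Then
$$\mathrm{Regret}(T)=\sum_i\Delta_iN_i(T+1).$$

We write $L=\log T$, and $\mathrm E[Z;\mathcal A]$ for the expectation of $Z$ restricted to an event $\mathcal A$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the prior, the instance and other fixed quantities.

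### 2.1 Asymptotic Bound

Let $D(\theta_i\|\theta)$ be the KL divergence and put $D_i(y)=\inf_{\theta:\,\mu>y}D(\theta_i\|\theta)$. For a suboptimal arm,
$$D_i:=D_i(\mu^*)=D(\theta_i\|\theta_i^*)=\log\frac{\tau_i}{\sigma_i},\qquad \theta_i^*=(\mu^*,\tau_i),\quad \tau_i^2=\sigma_i^2+\Delta_i^2 .$$
By Burnetas and Katehakis (1996), a policy with subpolynomial regret on all instances satisfies
$$\liminf_{T\to\infty}\frac{\mathrm E[\mathrm{Regret}(T)]}{\log T}\ge R^*:=\sum_{i:\Delta_i>0}\frac{\Delta_i}{D_i}.\tag{1}$$
A policy is *asymptotically optimal* if $\mathrm E[\mathrm{Regret}(T)]\le(R^*+o(1))\log T$ on every instance.

### 2.2 Priors and Thompson Sampling

The policy starts with $n_0$ pulls of each arm. For $\mathbf x\in\mathbb R^{n_0}$ let $\bar x$ be its mean and $\hat\sigma^2=n_0^{-1}\sum_k(x_k-\bar x)^2$.

Throughout, a *prior* is a Borel measure $\Pi$ of **full support**, that is, one giving positive mass to every nonempty open set. A finite $\Pi$ is called *proper*, and then any $n_0\ge0$ is allowed. Otherwise we require $n_0\ge2$ and that the posterior exist:
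$$m(\mathbf x):=\int\prod_{k\le n_0}f_\theta(x_k)\,d\Pi<\infty\quad\text{whenever }\hat\sigma>0 .$$
A prior is *smooth* if it has a continuous positive density $g$ with respect to $d\mu\,d\sigma$. The *power prior* has $g=\sigma^{-1-2\alpha}$ and requires $n_0-1+2\alpha>0$. The reference prior is $\alpha=0$ and Jeffreys prior is $\alpha=1/2$.

Let $\Pi_{i,n}$ be the posterior given the first $n$ rewards of arm $i$, and put
$$p_{i,n}(y)=\Pi_{i,n}(\mu>y),\qquad q_{i,n}(y)=1-p_{i,n}(y).$$

> **Algorithm 1 (Thompson sampling).**
> *Initialization:* take $n_0$ rewards from every arm.
> *Loop:* for each $i$, draw $\tilde\mu_i(t)$ independently from the $\mu$-marginal of $\Pi_{i,N_i(t)}$. Play the arm with the largest draw, breaking ties by smallest index.

We realize the draws as follows. Given the collection $\mathcal X$ of all rewards, generate independent variables $\tilde\mu_{i,n,k}$ from the $\mu$-marginals of $\Pi_{i,n}$. In the $k$-th round of the loop with $N_i(t)=n$, use $\tilde\mu_i(t)=\tilde\mu_{i,n,k}$. Given $\mathcal X$, the variables
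$$G_{i,n}(y)=\min\{k:\tilde\mu_{i,n,k}>y\}$$
are independent and geometric with parameters $p_{i,n}(y)$. Sums over rounds that involve draws omit the initialization.

## 3 Regret of Thompson Sampling

For $\lambda>0$, completing the square gives
$$e^{-\lambda x^2}f_\theta(x)=w_\lambda(\theta)f_{\theta^\lambda}(x),\tag{2}$$
where
$$w_\lambda(\theta)=\frac{e^{-\lambda\mu^2/(1+2\lambda\sigma^2)}}{\sqrt{1+2\lambda\sigma^2}},\qquad \theta^\lambda=\Big(\frac{\mu}{1+2\lambda\sigma^2},\frac{\sigma}{\sqrt{1+2\lambda\sigma^2}}\Big).$$
We measure the prior by the damped mass
$$H_{y,\lambda}(s)=\int_{\mu\le y,\ \sigma\ge s}w_\lambda(\theta)^{n_0}\,d\Pi .$$

**Theorem 1.** *TS is asymptotically optimal if and only if, for all $y\in\mathbb R$ and $\lambda>0$,*
$$H_{y,\lambda}(s)=o(\log(1/s))\qquad(s\downarrow0).\tag{3}$$
*In particular, it is asymptotically optimal under every proper prior of full support.*

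**Remark 1.** For $\Pi=d\mu\,\Pi_0(d\sigma)$, condition (3) reads $\Pi_0([s,1])=o(\log(1/s))$. Failure is thus caused by too much prior mass near $\sigma=0$, and the reference prior lies exactly on the boundary. For example, TS is optimal under $d\mu\,d\sigma/(\sigma\log(e+1/\sigma))$.

Next we identify the remainder. For a suboptimal arm $i$ and a smooth prior, let
$$r_i=\frac{\Delta_i^2}{\tau_i^2},\qquad a_i=\frac{g(\theta_i^*)}{g(\theta_i)}\cdot\frac{\tau_i^3}{\sqrt{2\pi}\,\sigma_i^2\Delta_i},\qquad \kappa_i=\mathrm E\log\sum_{j\ge0}\omega_je^{-(\ell_1+\dots+\ell_j)} .$$
Here $\ell_j=\log(f_{\theta_i}/f_{\theta_i^*})(X_{i,j})$, and the $\omega_j$ are standard exponential variables, independent of each other and of the rewards. The series is at least $\omega_0$. It has a finite moment of order $1/2$ because $\mathrm Ee^{-\ell_1/2}<1$. Hence $\kappa_i$ is finite.

**Theorem 2.** *Let the prior be smooth, with $H_{y,\lambda}(0)<\infty$ for all $y,\lambda$. This covers all smooth proper priors and all power priors with $\alpha<0$. On every instance, every suboptimal arm satisfies*
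$$\mathrm E[N_i(T+1)]=\frac{\log T-\frac12\log\log T}{D_i}+\Xi_i+o(1),\tag{4}$$
*where*
$$\Xi_i=\frac1{D_i}\Big(\log\big(a_i\sqrt{D_i}\big)-\frac{1+r_i^2}{2}-\kappa_i\Big)+\frac{r_i(2-r_i)}{4D_i^2}+\frac12 .$$
*Consequently*
$$\mathrm E[\mathrm{Regret}(T)]=R^*\Big(\log T-\frac12\log\log T\Big)+\sum_{i:\Delta_i>0}\Delta_i\Xi_i+o(1).$$

**Remark 2.** The prior enters (4) only through $g(\theta_i^*)/g(\theta_i)$. For power priors this ratio contributes $-1-2\alpha$ to $\Xi_i$. Lowering $\alpha$ by $1/2$ therefore costs, in the limit, exactly one more expected pull of each suboptimal arm.

The next theorem settles the remaining power priors.

**Theorem 3.** *Take the power prior with $\alpha\ge0$, and an instance with exactly $K^*<K$ optimal arms. Put*
$$\gamma=\frac{K^*(n_0-1)}{n_0-1+2\alpha}.$$

1. *If $\gamma>1$, then (4) holds.*
2. *If $\gamma=1$, then $\mathrm E[\mathrm{Regret}(T)]=O(\log T)$, and the inequality in (1) is strict.*
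3. *If $\gamma<1$, then $\mathrm E[\mathrm{Regret}(T)]=\Theta(T^{1-\gamma})$.*

Thus the reference prior always has logarithmic regret, and it misses the bound exactly when the optimal arm is unique. Jeffreys prior with $n_0=2$ has regret $\Theta(\sqrt T)$ whenever the optimal arm is unique.

The result for proper priors does not depend on normality.

**Theorem 4.** *Let the rewards come from a minimal exponential family of finite dimension, parametrized by its whole natural parameter space, which is assumed open. Suppose that the mean $\mu(\theta)$ is finite everywhere and has no local maximum, strict or not. Then TS with any proper prior of full support is asymptotically optimal, with $D_i=D_i(\mu^*)$ computed in that family.*

Examples are the gamma, beta and log-normal families with both parameters unknown.

## 4 Inequalities for Posterior Distributions

This section concerns one arm $i$, whose index we often omit. The lemmas are proved in the Appendix. Lemmas 5, 6(a) and 7(a) hold also in the setting of Theorem 4, where $\mu(\theta)$ is continuous by dominated convergence.

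Write $f_\theta(x)\propto e^{\eta(\theta)\cdot\phi(x)}$, with $\phi(x)=(x,x^2)$ in the normal model. Put
$$u=\eta(\theta)-\eta(\theta_i),\qquad \psi(u)=D(\theta_i\|\theta),\qquad Y_n=\frac1n\sum_{k\le n}\phi(X_k)-\mathrm E\phi(X_1),$$
with $Y_0=0$. The likelihood ratio is
$$\Lambda_n(\theta)=\prod_{k\le n}\frac{f_\theta(X_k)}{f_{\theta_i}(X_k)}=e^{n(u\cdot Y_n-\psi(u))}.\tag{5}$$

The function $\psi$, extended by $+\infty$, is convex and lower semicontinuous. It has a nondegenerate minimum $\psi(0)=0$. Hence there are $\rho_0,c_0,C_0>0$ such that, for $0<\rho\le\rho_0$,
$$c_0|u|^2\le\psi(u)\le C_0|u|^2\ \ (|u|\le\rho_0),\qquad \psi(u)\ge c_0\rho|u|\ \ (|u|\ge\rho).\tag{6}$$
So $\psi$ has compact sublevel sets, and $D_i(y)>0$ for $y>\mu_i$. Chernoff's bound gives
$$\Pr[|Y_n|\ge h]\le Ce^{-cnh^2}\qquad(0<h\le1).\tag{7}$$
Also $I:=\int e^{-n_0\psi}d\Pi$ is finite. Indeed, for an improper prior it is a multiple of $m(\mathbf x)$ at a sample with $(\bar x,\hat\sigma)=(\mu_i,\sigma_i)$.

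As in the consistency proof of Schwartz (1965), we bound the numerator and the denominator of a posterior probability separately. The point of part (a) below is that it holds for all data and improves when the data are atypical.

**Lemma 5.** *(a) For $0<\delta\le\rho_0$ there is $c(\delta)>0$ such that, for all $n$ and all data,*
$$\int_{|u|<\delta}\Lambda_n\,d\Pi\ge c(\delta)\,e^{n\delta|Y_n|/2-C_0n\delta^2}.$$
*For a smooth prior in the normal model one can take $c(\delta)=c\delta^2$.*

*(b) Let $0<\rho\le\rho_0$ and $0<\epsilon\le1/2$. Let $B$ be a set on which $|u|\ge\rho$ and $\psi\ge d$. If $n\ge2n_0$ and $|Y_n|\le\epsilon c_0\rho$, then*
$$\int_B\Lambda_n\,d\Pi\le Ie^{n_0d-n(1-\epsilon)d}.$$

**Lemma 6.** *(a) If $y>\mu_i$ and $0<d<D_i(y)$, then $\Pr[p_n(y)>e^{-nd}]\le Ce^{-cn}$.*

*(b) For a smooth prior, $\mathrm E[\Pi_{i,n}(|\mu-\mu_i|\ge h)]\le Ch^{-2}e^{-cnh^2}$ for all $n\ge n_0$ and $0<h\le1$.*

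Put $A_n(y)=\int_{\mu\le y}\Lambda_n\,d\Pi$. In the normal model with $n_0\ge2$, let $\mathbf X=(X_1,\dots,X_{n_0})$ and let $\hat\sigma$ refer to this sample. Let $\chi$ have the law of $\hat\sigma/\sigma_i$. Fubini's theorem and (2) give, for $n\ge n_0$ and $s\ge0$,
$$\mathrm E\big[e^{-\lambda|\mathbf X|^2}A_n(y);\hat\sigma\ge s\big]=\int_{\mu\le y}w_\lambda^{n_0}\,{\Pr}_{\theta^\lambda}[\hat\sigma\ge s]\,d\Pi\le\bar H_{y,\lambda}(s),\tag{8}$$
where $\bar H_{y,\lambda}(s)=\mathrm E[H_{y,\lambda}(s/\chi)]$. The function $H$ is nonincreasing and $\chi$ has all moments. So each of the bounds $o(\log\frac1s)$, $O(\log\frac1s)$ and $O(s^{-b})$ passes from $H$ to $\bar H$. We also have
$$cs^{n_0-1}\le\Pr[\hat\sigma<s]\le Cs^{n_0-1}\qquad(0<s\le1).\tag{9}$$

**Lemma 7.** *For $y<\mu_i$ let $V_i(y)=\sum_{n\ge n_0}q_n(y)/p_n(y)$.*

*(a) $V_i(y)<\infty$ almost surely. If the prior is proper, then $\mathrm EV_i(y)<\infty$.*

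*(b) In the normal model with $n_0\ge2$, there are $\lambda,C>0$ such that $\mathrm E[V_i(y);\hat\sigma\ge s]\le C+C\bar H_{y,\lambda}(s)$ for all $s\ge0$.*

The last three lemmas serve the expansion (4). Call a prior *polynomial* if for every $y$ there is $b$ with $H_{y,1}(s)=O(s^{-b})$.

**Lemma 8.** *Let the prior be smooth and polynomial, and fix $h_0>0$. With probability $1-O(L^{-2})$,*
$$p_n(\mu_i+h)\ge L^{-C}h^2e^{-3nh/\sigma_i}\quad\text{for all }n\ge n_0\text{ and }0<h\le h_0 .$$

Now let the arm be suboptimal, and write $D,r,a$ for $D_i,r_i,a_i$. Let $\bar x_n$ and $\hat\sigma_n^2$ be the empirical mean and variance of its first $n$ rewards, and put
$$Z_n=\frac n2\log\Big(1+\frac{(\mu^*-\bar x_n)^2}{\hat\sigma_n^2}\Big).$$
Let $\zeta_j=(X_j-\mu_i)/\sigma_i$. Let $\bar\zeta$ and $Q$ be the averages of $\zeta_j$ and $\zeta_j^2-1$ over $j\le n$. The pair $(\bar\zeta,Q)$ is an invertible linear image of $Y_n$, and
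$$\frac{Z_n}n=D+\frac12\log\Big(1+(1-r)Q-2\sqrt{r(1-r)}\,\bar\zeta\Big)-\frac12\log\big(1+Q-\bar\zeta^2\big)=:\Gamma(Y_n).\tag{10}$$
The function $\Gamma$ is smooth near $0$. Its first-order Taylor polynomial, evaluated at $Y_n$, is the average of
$$\ell_j=D-\sqrt{r(1-r)}\,\zeta_j-\frac r2(\zeta_j^2-1).$$
These are the log-likelihood ratios of Section 3. They have mean $D$ and variance $v^2=r(2-r)/2$.

**Lemma 9.** *Let the prior be smooth. Along any sequence of data and levels with $n\to\infty$, $Y_n\to0$ and $n(y-\mu^*)\to0$,*
$$p_n(y)=(1+o(1))\,a\,n^{-1/2}e^{-Z_n}.$$

**Lemma 10.** *Let $n_\pm=L/D\pm(1+o(1))L^{0.6}$ be integers. Uniformly in $|x-L|\le L^{0.3}$,*
$$n_-+\sum_{n=n_-}^{n_+}\Pr[Z_n\le x]=\frac{x-(1+r^2)/2}{D}+\frac{v^2}{2D^2}+\frac12+o(1).$$

## 5 Analysis for Conservative Priors

### 5.1 The Leading Term

Let $W(y)$ be the number of rounds, over the infinite horizon, in which every draw is at most $y$. Let
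$$U_i(y)=\#\{n\ge n_0:G_{i,n}(y)\le T\}.$$
Up to round $T$, at most $U_i(y)$ pulls of arm $i$ occur with $\tilde\mu_i(t)>y$. Every other pull in the loop is counted by $W(y)$. Hence
$$N_i(T+1)\le n_0+U_i(y)+\min\{T,W(y)\}.\tag{11}$$

**Lemma 11.** *(a) If $y<\mu^*$, then $\mathrm E[W(y)\mid\mathcal X]\le V^*(y):=\min_{j:\Delta_j=0}V_j(y)$.*

*(b) If $y>\mu_i$ and $0<d<D_i(y)$, then $\mathrm E[(U_i(y)-L/d)_+]\to0$.*

*Proof.* (a) We use the comparison of Agrawal and Goyal (2013). Fix an optimal arm $j$, condition on $\mathcal X$ and the past, and let $n=N_j(t)$. By independence of the draws,
$$\Pr\big[\max_k\tilde\mu_k(t)\le y\big]=\frac{q_{j,n}(y)}{p_{j,n}(y)}\Pr\big[\tilde\mu_j(t)>y\ge\max_{k\ne j}\tilde\mu_k(t)\big]\le\frac{q_{j,n}(y)}{p_{j,n}(y)}\Pr[J(t)=j].$$
Now sum over $t$. Arm $j$ is pulled at most once at each value of $n$.

(b) Take $d<d'<D_i(y)$. By Lemma 6(a), the expectation is at most
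$$\sum_{n>L/d-1}\big(Te^{-nd'}+Ce^{-cn}\big)\to0.\qquad\square$$

*Proof of Theorem 4 and of sufficiency in Theorem 1.* Let $\mu_i<y<\mu^*$. By (11), Lemma 11 and Jensen's inequality,
$$\mathrm E[N_i(T+1)]\le(1+o(1))\frac{L}{D_i(y)}+\mathrm E[\min\{T,V^*(y)\}].\tag{12}$$
For a proper prior, the last term is bounded by Lemma 7(a). Otherwise we split on whether $\hat\sigma<1/T$ for one optimal arm. By (9) and Lemma 7(b),
$$\mathrm E[\min\{T,V^*(y)\}]\le C+C\bar H_{y,\lambda}(1/T),\tag{13}$$
which is $o(L)$ under (3).

It remains to show that $D_i(y)\uparrow D_i$ as $y\uparrow\mu^*$. The set $\{\mu>\mu^*\}$ is nonempty because $\mu$ has no local maximum, so $D_i<\infty$. Compactness of the sublevel sets of $\psi$ gives a parameter with $\mu\ge\mu^*$ and $\psi\le\lim_{y\uparrow\mu^*}D_i(y)$. Again because there is no local maximum, this parameter is a limit of parameters with $\mu>\mu^*$. So $\psi\ge D_i$ there. $\square$

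### 5.2 The Second and Third Terms

**Lemma 12.** *Let the prior be smooth and polynomial, and let $\mu_i<y_0<\mu^*$. Then $N_i(T+1)/L\to1/D_i$ in probability. If moreover $\mathrm EV^*(y_0)<\infty$, then (4) holds.*

Theorem 2 follows from this lemma and Lemma 7, with $s=0$ in part (b).

To prove the lemma we compare $N_i$ with a process that involves only arm $i$. Approximating the times between pulls by geometric variables follows Fan and Glynn (2022). Here the comparison must be accurate enough to preserve the constant term of the expectation.

Fix a sufficiently small $\epsilon_1\in(0,1/D_i)$. Put $n_1=\lceil\epsilon_1L\rceil$, $y_\pm=\mu^*\pm L^{-2}$, and
$$\nu(y,T')=n_1+\#\Big\{n\ge n_1:\sum_{j=n_1}^nG_{i,j}(y)\le T'\Big\}.$$
Let $\nu_1=\nu(y_+,T-\sqrt T)$ and $\nu_2=\nu(y_-,T)$. For large $T$ both are at most $n_1+U_i(y_0)$. By Lemma 11(b),
$$\mathrm E[n_1+U_i(y_0);\mathcal B_T]\to0\quad\text{whenever }\Pr[\mathcal B_T]=o(1/L).\tag{14}$$
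In the next two lemmas the prior is smooth and polynomial.

**Lemma 13.** *We have $\nu_1\le N_i(T+1)\le\nu_2$, except with probability at most $\Pr[W(y_0)>n_1/4]+O(L^{-2})$.*

**Lemma 14.** *For $\nu\in\{\nu_1,\nu_2\}$, we have $\nu/L\to1/D_i$ in probability, and $\mathrm E\nu$ equals the right side of (4).*

*Proof of Lemma 12.* By Lemmas 7(a) and 11(a), $W(y_0)$ is finite almost surely. Lemmas 13 and 14 then give the convergence in probability.

If $\mathrm EV^*(y_0)<\infty$, then $W(y_0)$ is integrable. The exceptional event $\mathcal B_T$ of Lemma 13 therefore has probability $o(1/L)$, and $\mathrm E[W(y_0);\mathcal B_T]\to0$. By (11) and (14), this event contributes $o(1)$ to the expectations of $N_i(T+1)$, $\nu_1$ and $\nu_2$. Now apply Lemma 14. $\square$

*Proof of Lemma 13.* We work on $\{W(y_0)\le n_1/4\}$ and discard finitely many events of probability $O(L^{-2})$.

*Step 1: high draws are rare.* Let $y_1=\mu^*+L^{-6}$ and $P_k(t)=p_{k,N_k(t)}(y_1)$. At most $\sum_kU_k(y_1)$ rounds up to $T$ contain a draw above $y_1$. By Lemma 6(b),
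$$\mathrm EU_k(y_1)\le\sum_n\min\{1,CTL^{12}e^{-cnL^{-12}}\}\le CL^{13}.$$
Since $P_k(t)$ is the conditional probability that arm $k$ draws above $y_1$,
$$\mathrm E\sum_k\sum_{t\le T}P_k(t)\le CL^{13}.\tag{15}$$
By Markov's inequality we may assume that the double sum is at most $L^{15}$.

*Step 2: an optimal arm is learned early.* Fix an optimal arm $j$. By Lemma 8 with $h=L^{-6}$, we may assume that $P_j(t)\ge L^{-C}$ as long as $N_j(t)\le L^6$. Step 1 then gives a deterministic integer $t_1\le L^{C}$ such that $N_j(t)>L^6$ for $t>t_1$.

By Lemma 6(b), the probability that some $\tilde\mu_{j,n,k}$ with $L^6<n\le T$ and $k\le T$ is at most $y_-$ is bounded by $CT^2L^4e^{-cL^2}$. So we may assume that $\tilde\mu_j(t)>y_-$ for $t_1<t\le T$.

*Step 3: the upper bound.* Fix $0<d<D_i(y_0)$. By Lemma 6(a) we may assume that
$$p_{i,n}(y_0)\le e^{-nd}\quad\text{for all }n\ge n_1/2.\tag{16}$$
Given such rewards, $G_{i,n}(y_0)>t_1$ for all these $n$, except with probability at most $Ct_1e^{-n_1d/2}$. Then (11) with horizon $t_1$ gives
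$$N_i(t_1+1)\le n_0+1+3n_1/4<n_1.$$
By Step 2, every pull of arm $i$ up to round $T$ at a count $n\ge n_1$ thus requires a draw above $y_-$. The arm spends at least $G_{i,n}(y_-)$ rounds at that count before leaving it. Hence $N_i(T+1)\le\nu_2$.

*Step 4: the lower bound.* Apply Lemma 8 to arm $i$ with $h=\Delta_i+1$, and let $\epsilon_1\le\sigma_i/(9h)$. We may then assume that $P_i(t)\ge L^{-C}T^{-1/3}$ as long as $N_i(t)\le n_1$. By Step 1, the count $n_1$ is reached before round $\sqrt T$.

Consider the rounds $t\le T$ in which $p_{i,N_i(t)}(y_0)\le e^{-n_1d}$, and both arm $i$ and some other arm draw above $y_+$. By independence of the draws and (15), their expected number is at most $Ce^{-n_1d}L^{13}$. So we may assume that there are none.

By (16), at a count $n\ge n_1$ arm $i$ is now pulled whenever it draws above $y_+$. It therefore spends at most $G_{i,n}(y_+)$ of the first $T$ rounds at that count. Hence $N_i(T+1)\ge\nu_1$. $\square$

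*Proof of Lemma 14.* The computation is in the spirit of nonlinear renewal theory (Lai and Siegmund, 1979). Write $\nu=\nu(y,T')$, $G_n=G_{i,n}(y)$ and $\Sigma_n=\sum_{j=n_1}^nG_j$. Only the law of $\nu$ matters, so we may take
$$G_n=\Big\lceil\frac{\omega_n}{-\log(1-p_n(y))}\Big\rceil$$
with the exponential variables $\omega_n$ of Section 3.

Let $k=\lceil L^{0.1}\rceil$. By (7), Chernoff's bound and union bounds, the following hold on the range $n_1\le n\le2L/D$ with probability $1-O(L^{-2})$:

- $|Y_n|\le L^{-0.45}$, $|X_n|\le\log L$ and $L^{-3}\le\omega_n\le L$;
- every block of at least $k$ consecutive $\ell_n$ has average at least $D/2$.

By (14) the complement contributes $o(1)$ to $\mathrm E\nu$. On this event the error terms below are uniform.

Lemma 9 gives
$$G_n=(1+o(1))\,\omega_n\sqrt n\,e^{Z_n}/a.\tag{17}$$
The gradient of $(t,z)\mapsto t\Gamma(z/t)$ is $(D,\nabla\Gamma(0))+O(|z/t|)$. The mean value theorem between $(n-1,(n-1)Y_{n-1})$ and $(n,nY_n)$ therefore gives, for $n>n_1$,
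$$Z_n-Z_{n-1}=\ell_n+O\big(L^{-0.45}(\log L)^2\big).\tag{18}$$

Let $n_\pm=\lfloor L/D\pm L^{0.6}\rfloor$. By (10) and (17), $\log\Sigma_n=nD+O(L^{0.55})$. Hence $\Sigma_{n_-}\le T'<\Sigma_{n_+}$, and
$$\nu=n_-+\sum_{n=n_-}^{n_+}\mathbf 1[\Sigma_n\le T'].\tag{19}$$
This proves the convergence in probability.

Let $n_-\le n\le n_+$. For $n_1\le j\le n-k$, (18) gives $Z_n-Z_j\ge kD/3$. These indices together contribute at most $CL^5e^{-kD/3}G_n=o(G_n)$ to $\Sigma_n$. Applying (17) and (18) to the last $k$ terms, we obtain
$$\log\Sigma_n=Z_{n-k}+\xi_n+\tfrac12\log(L/D)-\log a+o(1),$$
where
$$\xi_n=\log\sum_{j=n-k+1}^n\omega_je^{\ell_{n-k+1}+\dots+\ell_j}.$$
Put $x_0=L-\frac12\log(L/D)+\log a$, and note that $\log T'=L+o(1)$. For a deterministic $\delta_T\to0$, each indicator in (19) lies between the two indicators $\mathbf 1[Z_{n-k}\le x_0-\xi_n\pm\delta_T]$.

The variable $\xi_n$ is independent of $Z_{n-k}$, and its law does not depend on $n$. Factor out $e^{\ell_{n-k+1}+\dots+\ell_n}$ and reverse the indices. Monotone convergence then gives
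$$\mathrm E\xi_n=kD+\kappa_i+o(1).$$
Also $|\xi_n|\le\log k+\sum_{j=n-k+1}^n(|\ell_j|+|\log\omega_j|)$, so $\mathrm E|\xi_n|^{10}=O(L)$. The event $|\xi_n|>L^{0.3}/2$ thus has probability $O(L^{-2})$. It contributes $o(1)$ to $\mathrm E\xi_n$ and to the expected sum of the indicators.

We may therefore apply Lemma 10, with endpoints $n_\pm-k$, and integrate over the law of $\xi_n$. This gives
$$\mathrm E\nu=k+\frac{x_0-kD-\kappa_i-(1+r^2)/2}{D}+\frac{v^2}{2D^2}+\frac12+o(1),$$
which is the right side of (4). $\square$

## 6 Analysis for Optimistic Priors

As in Honda and Takemura (2014), the extra regret comes from optimal arms whose first rewards are low and close together. The next lemma shows that this effect persists when all the arms are unknown.

**Lemma 15.** *Suppose that $y<\mu_i<\mu^*$ for some arm $i$, and put*
$$F(T)=\sum_{1\le t\le T}\ \prod_{j:\Delta_j=0}\mathrm E[q_{j,n_0}(y)^t].$$
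*Then $\mathrm E[\mathrm{Regret}(T)]\ge cF(T)-C$. Suppose in addition that every suboptimal arm $k$ satisfies*
$$\Pr[N_k(T+1)\le(1-\epsilon)L/D_k]\to0\quad\text{for all }\epsilon\in(0,1).\tag{20}$$
*Then*
$$\mathrm E[\mathrm{Regret}(T)]\ge(R^*-o(1))L+c\big(F(T)-F(KL^2)\big).\tag{21}$$

*Proof.* Run TS on the suboptimal arms alone, with the same variables $\tilde\mu_{k,n,l}$. Let $\mathcal E$ be the event that the largest draw of this run exceeds $y$ in every round.

Given $\mathcal X$, the following process of that run is a submartingale:
$$\mathbf 1[\text{the largest draw exceeded }y\text{ in all rounds before }t]\prod_{n\ge N_i(t)}p_{i,n}(y).$$
To see this, condition on the draws of the other arms. If one of them exceeds $y$, the process cannot decrease. Otherwise it is multiplied by $1/p$ with probability $p=p_{i,N_i(t)}(y)$, and by $0$ with the remaining probability. Hence
$$\Pr[\mathcal E\mid\mathcal X]\ge\prod_{n\ge n_0}p_{i,n}(y)\ge e^{-V_i(y)},$$
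and $\Pr[\mathcal E]>0$ by Lemma 7(a).

In the full run, let $T_0$ be the number of rounds of the loop before an optimal arm is first played. If $\mathcal E$ occurs and $G_{j,n_0}(y)>t$ for every optimal $j$, the two runs agree for $t$ rounds. These events are independent, so
$$\Pr[T_0\ge t]\ge\Pr[\mathcal E]\prod_{j:\Delta_j=0}\mathrm E[q_{j,n_0}(y)^t].$$
The suboptimal arms receive at least $\min\{T_0,T-Kn_0\}$ pulls, which proves the first claim. For the second, take expectations in
$$\mathrm{Regret}(T)\ge\sum_k\Delta_k\min\{N_k(T+1),L^2\}+c\big(\min\{T_0,T-Kn_0\}-KL^2\big)_+$$
and use (20). $\square$

*Proof of necessity in Theorem 1.* Suppose that TS is asymptotically optimal. We may assume that the prior is improper, so $n_0\ge2$.

*Step 1: $F(T)=o(\log T)$.* Condition (20) follows from the change of measure of Lai and Robbins (1985). Choose $\theta$ with $\mu>\mu^*$ and a number $d$ with $D(\theta_k\|\theta)<d<D_k/(1-\epsilon)$. Let $n=\lfloor(1-\epsilon)L/D_k\rfloor$. The event $N_k(T+1)\le n$ involves only the first $n$ rewards of arm $k$. If $\theta_k$ is replaced by $\theta$, its probability is $O(L/T)$ by optimality and Markov's inequality. Its original probability is therefore at most
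$$\Pr\Big[\prod_{l\le n}\frac{f_{\theta_k}}{f_\theta}(X_{k,l})>e^{nd}\Big]+e^{nd}\,O(L/T)\to0.$$
The first claim of Lemma 15 gives $F(T)=O(\log T)$, so $F(KL^2)=o(L)$. Now (21) gives $F(T)=o(\log T)$.

*Step 2: an integral bound on $m$.* Fix $y$ and $\lambda$. Take an instance with unique optimal arm $1$, with $\mu_2>y+1$ and $\sigma_1^2=1/\lambda$. Let $p=p_{1,n_0}(y+1)$. Since $\sum_{t=0}^T(1-p)^t\ge\frac12\min\{T,1/p\}$, Step 1 at level $y+1$ gives
$$\mathrm E[\min\{T,1/p\}]=o(\log T).$$

If $\bar x\le y$ and $\mu>y+1$, then $\sum_k(x_k-\mu)^2\ge n_0(1+(\mu-y-1)^2)$. So $\int_{\mu>y+1}\prod_kf_\theta(x_k)\,d\Pi$ is at most the value of $m$ at a sample with mean $y+1$ and $\hat\sigma=1$. Thus $1/p\ge c\,m(\mathbf x)$ on $\{\bar x\le y\}$. Also $f_{\theta_1}(x)\ge ce^{-\lambda x^2}$. Hence, for all $y$ and $\lambda$,
$$\int_{\bar x\le y}e^{-\lambda|\mathbf x|^2}\min\{T,m(\mathbf x)\}\,d\mathbf x=o(\log T).\tag{22}$$

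*Step 3: a pointwise bound on $m$.* As a mixture of exponentials, $m$ is a convex function of $\bar\phi=(\bar x,|\mathbf x|^2/n_0)$. In these coordinates $\hat\sigma^2=\bar\phi_2-\bar\phi_1^2$, and Lebesgue measure $d\mathbf x$ has image $c\,\hat\sigma^{n_0-3}d\bar\phi$.

Let $s\le1$, and fix $\mathbf x$ with $\bar x\le y$, $\hat\sigma\ge s$ and $m(\mathbf x)\ge1$. Consider the disc of radius $s^2/(4+4|\bar x|)$ around $\bar\phi$. On it the sample mean is at most $y+1$, and $\hat\sigma^2$ differs from its value at the center by at most $s^2/2$. By convexity, at least one of any two points symmetric about the center has $m\ge m(\mathbf x)$. The points of the disc with $m\ge m(\mathbf x)$ therefore have $e^{-\lambda|\cdot|^2}$-weighted measure at least $cs^{n_0+4}e^{-2\lambda|\mathbf x|^2}$.

The integral in (22) at level $y+1$ is at most $C\sqrt T$ for all real $T\ge1$. Taking $T=m(\mathbf x)$ gives $m(\mathbf x)\le Cs^{-b}e^{4\lambda|\mathbf x|^2}$ with $b=2n_0+8$. Since $\lambda$ is arbitrary, we may replace it by $\lambda/12$:
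$$m(\mathbf x)\le Cs^{-b}e^{\lambda|\mathbf x|^2/3}\qquad(\bar x\le y,\ \hat\sigma\ge s).$$

*Step 4: from $m$ to the prior.* Split the region $\{\bar x\le y,\hat\sigma\ge s\}$ in two. Where $e^{\lambda|\mathbf x|^2/3}\le s^{-b}$ we have $m\le Cs^{-2b}$, so (22) applies with $T=Cs^{-2b}$. Elsewhere $m\le Ce^{2\lambda|\mathbf x|^2/3}$, which contributes $O(1)$. Therefore
$$\int_{\bar x\le y,\ \hat\sigma\ge s}e^{-\lambda|\mathbf x|^2}m(\mathbf x)\,d\mathbf x=o(\log(1/s)).$$
By (2) and the independence of $\bar x$ and $\hat\sigma$, the left side equals
$$\int w_\lambda^{n_0}\,{\Pr}_{\theta^\lambda}[\bar x\le y]\,{\Pr}_{\theta^\lambda}[\hat\sigma\ge s]\,d\Pi.$$
Let $y\ge0$, $\mu\le y$ and $\sigma\ge s$. Then the first probability is at least $1/2$, and the second is at least $\Pr[\chi\ge\sqrt{1+2\lambda}]$. So the integral is at least $cH_{y,\lambda}(s)$. This proves (3) for $y\ge0$, and by monotonicity for all $y$. $\square$

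*Proof of Theorem 3.* Put $\beta=(n_0-1)/(n_0-1+2\alpha)$, so that $\gamma=K^*\beta$. Integrating over $\mu$ gives
$$H_{y,\lambda}(s)\le C\int_s^\infty(1+\sigma)^{1-n_0}\sigma^{-1-2\alpha}d\sigma.$$
This is $O(s^{-2\alpha})$ for $\alpha>0$ and $O(\log\frac1s)$ for $\alpha=0$. In particular the prior is polynomial.

*Upper bounds.* Let $j$ be optimal and $y<\mu^*$. By (9), Lemma 7(b) and Markov's inequality,
$$\Pr[V_j(y)>t]\le Cs^{n_0-1}+C(1+\bar H_{y,\lambda}(s))/t.$$
Take $s=t^{-1/(n_0-1+2\alpha)}$ and use the independence of the arms. For $t\ge2$ we get
$$\Pr[V^*(y)>t]\le\begin{cases}Ct^{-\gamma},&\alpha>0,\\ C(t^{-1}\log t)^{K^*},&\alpha=0.\end{cases}$$
If $\gamma>1$, then $\mathrm EV^*(y)<\infty$, and Lemma 12 gives part 1. If $\gamma\le1$ and $\alpha>0$, integrating this tail in (12) gives the upper bounds in parts 2 and 3. The remaining case $\alpha=0$, $K^*=1$ follows from (12) and (13).

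*Lower bounds.* Take $y$ below all the means. After $n_0$ rewards, the posterior density of $\mu$ is proportional to $(\hat\sigma^2+(\mu-\bar x)^2)^{-n_0/2-\alpha}$. Hence $p_{j,n_0}(y)\le C\hat\sigma^{n_0-1+2\alpha}$ on $\{\bar x\le y-1\}$. By (9) and the independence of $\bar x$ and $\hat\sigma$,
$$\mathrm E[q_{j,n_0}(y)^t]\ge\tfrac12\Pr[p_{j,n_0}(y)\le1/(2t)]\ge ct^{-\beta}.$$
So the $t$-th term of $F$ is at least $ct^{-\gamma}$. For $\gamma<1$, the first claim of Lemma 15 completes part 3. For $\gamma=1$, Lemma 12 gives (20), and $F(T)-F(KL^2)\ge cL$ for large $T$. Then (21) completes part 2. $\square$

## 7 Conclusion

Among priors of full support, TS for normal rewards is asymptotically optimal exactly when (3) holds. For smooth proper priors and for power priors with $\alpha<0$, its expected regret is determined up to $o(1)$, and the prior affects only the constant term.

These statements concern a fixed instance and do not give explicit finite-time constants. The term $-\frac12R^*\log\log T$ is exact for TS, but we do not claim that it is the best possible among all policies. For other exponential families, Theorem 4 covers proper priors, and a criterion like (3) for improper priors remains to be found.

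## Appendix: Proof of Lemmas

*Proof of Lemma 5.* (a) Let $\mathbf e$ be a unit vector with $Y_n=|Y_n|\mathbf e$. On the ball $|u-\frac34\delta\mathbf e|<\delta/4$ we have $|u|<\delta$, $u\cdot Y_n\ge\delta|Y_n|/2$ and $\psi(u)\le C_0\delta^2$. Each such ball contains one of finitely many fixed balls of radius $\delta/8$. So its prior mass is bounded below uniformly in $\mathbf e$. For a smooth prior the mass is at least $c\delta^2$. Now use (5).

(b) By (6), $u\cdot Y_n\le\epsilon\psi(u)$ on $B$. Since $n(1-\epsilon)\ge n_0$,
$$\Lambda_n\le e^{-n(1-\epsilon)\psi}\le e^{-n_0\psi}e^{-(n(1-\epsilon)-n_0)d}$$
on $B$. Integrating gives the claim. $\square$

*Proof of Lemma 6.* (a) Choose $\rho\le\rho_0$ such that $\mu>y$ implies $|u|\ge\rho$. Choose $d'<D_i(y)$ and small $\epsilon,\delta$ with $(1-\epsilon)d'-C_0\delta^2>d$. For large $n$, Lemma 5 gives $p_n(y)\le e^{-nd}$ unless $|Y_n|>\epsilon c_0\rho$. Now apply (7).

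(b) The mean is Lipschitz in $u$ near $0$. So $|\mu-\mu_i|\ge h$ implies $|u|\ge\rho:=c_1h$, for a small constant $c_1$. Apply Lemma 5 with $d=c_0\rho^2$, $\epsilon=1/2$ and $\delta^2=d/(4C_0)$. The posterior probability is at most $Ch^{-2}e^{-nd/4}$ unless $|Y_n|>c_0\rho/2$, and (7) bounds the probability of that exception. The values $n<2n_0$ are absorbed in $C$. $\square$

*Proof of Lemma 7.* Choose $\rho\le\rho_0$ such that $|u|<\rho$ implies $\mu>y$, and put $h=c_0\rho/2$. Choose $\delta\le\rho$ with $C_0\delta^2\le\min\{c_0\rho^2/4,\ \delta h/4\}$. Then
$$\frac{q_n(y)}{p_n(y)}\le\frac{A_n(y)}{\int_{|u|<\delta}\Lambda_n\,d\Pi}.$$

Suppose that $n\ge2n_0$ and $|Y_n|\le h$. Lemma 5 with $d=c_0\rho^2$ and $\epsilon=1/2$ bounds this ratio by $Ce^{-nc_0\rho^2/4}$. Since $Y_n\to0$ almost surely and every $p_n(y)$ is positive, $V_i(y)$ is finite almost surely.

If $|Y_n|>h$, Lemma 5(a) bounds the denominator below by $c\,e^{n\delta|Y_n|/4}$, and hence by $c\,e^{cn(1+|Y_n|)}$. A bound of the latter form also holds for the finitely many $n<2n_0$. So in all cases
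$$\frac{q_n(y)}{p_n(y)}\le Ce^{-cn}\big(1+e^{-cn(1+|Y_n|)}A_n(y)\big).$$

For a proper prior, $\mathrm EA_n(y)=\Pi(\mu\le y)<\infty$, which proves (a). In the normal model, $|\mathbf X|^2\le\sum_{k\le n}X_k^2\le Cn(1+|Y_n|)$. Hence $e^{-cn(1+|Y_n|)}\le e^{-\lambda|\mathbf X|^2}$ for some $\lambda>0$, and (8) proves (b). $\square$

*Proof of Lemma 8.* For $\sigma>\sigma_i$, minimizing over $x$ gives
$$\log\frac{f_\theta(x)}{f_{\theta_i}(x)}\ge-\log\frac\sigma{\sigma_i}-\frac{(\mu-\mu_i)^2}{2(\sigma^2-\sigma_i^2)}.$$
When $\mu-\mu_i$ and $\sigma-\sigma_i$ both lie in $(h,2h)$, the right side is at least $-3h/\sigma_i$. So for all data
$$\int_{\mu>\mu_i+h}\Lambda_n\,d\Pi\ge ch^2e^{-3nh/\sigma_i}.$$
It suffices to show that $\sup_{n\ge n_0}A_n(y)\le L^C$ with probability $1-O(L^{-2})$, where $y=\mu_i+h_0$.

For a proper prior, $A_n(y)$ is a nonnegative martingale with finite mean, and the maximal inequality applies. Otherwise apply that inequality to the martingale
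$$e^{-|\mathbf X|^2}\mathbf 1[\hat\sigma\ge L^{-2}]\,A_n(y),\qquad n\ge n_0,$$
whose mean is at most $L^C$ by (8). Finally, $\hat\sigma\ge L^{-2}$ and $|\mathbf X|^2\le C\log L$ with probability $1-O(L^{-2})$. $\square$

*Proof of Lemma 9.* First let $g\equiv1$, which is a prior with $n_0=3$. Integrating out $\sigma$ shows that the posterior density of $\mu$ is
$$(1+o(1))\sqrt{\frac n{2\pi\sigma_i^2}}\,\Big(1+\frac{(\mu-\bar x_n)^2}{\hat\sigma_n^2}\Big)^{-(n-1)/2}.$$
Put $\mu=\mu^*+z/n$. The last factor, multiplied by $e^{Z_n}$, tends locally uniformly to $(\tau_i/\sigma_i)e^{-z\Delta_i/\tau_i^2}$. For $z\ge0$ and large $n$ this product is at most $C(1+cz/n)^{-(n-1)/2}\le C/(1+z^2)$. Dominated convergence gives
$$p_n(y)=(1+o(1))\sqrt{\frac n{2\pi\sigma_i^2}}\cdot\frac{\tau_i}{\sigma_i}\cdot\frac{\tau_i^2}{n\Delta_i}\,e^{-Z_n},$$
as claimed.

For any smooth prior, write $p_n(y)=\int_{\mu>y}\Lambda_nd\Pi\big/\int\Lambda_nd\Pi$. By Lemma 5, every fixed neighborhood of $\theta_i$ carries a fraction $1-o(1)$ of the denominator.

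The point $\theta_i^*$ is the unique minimizer of $\psi$ on $\{\mu\ge\mu^*\}$. By compactness of the sublevel sets, for $y$ near $\mu^*$ we have $\psi\ge D+c$ on the part of $\{\mu>y\}$ outside a fixed neighborhood of $\theta_i^*$. By Lemma 5(b), that part contributes at most $e^{-n(D+c-o(1))}$. The whole numerator is at least $e^{-n(D+o(1))}$, by (5) on small balls in $\{\mu>\mu^*\}$ near $\theta_i^*$. So every fixed neighborhood of $\theta_i^*$ carries a fraction $1-o(1)$ of the numerator.

Both statements also hold for $g\equiv1$. By continuity of $g$, the ratio of the two values of $p_n(y)$ tends to $g(\theta_i^*)/g(\theta_i)$. $\square$

For Lemma 10 we use the Edgeworth expansion for smooth functions of means (Bhattacharya and Ghosh, 1978, Theorem 2; Hall, 1992, Section 2.4). Let $\Phi$ be the standard normal distribution function.

**Proposition 16.** *Let $Y_n$ be the average of $n$ i.i.d. centered random vectors with all moments finite. Suppose that their characteristic function $\varphi$ satisfies $\limsup_{|t|\to\infty}|\varphi(t)|<1$. Let $\Gamma$ be smooth near $0$, and put*
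$$v^2=n\,\mathrm{Var}(\nabla\Gamma(0)\cdot Y_n),\qquad b=\tfrac n2\,\mathrm E[Y_n^\top\nabla^2\Gamma(0)Y_n].$$
*If $v>0$, then there is a constant $b'$ such that, uniformly in $z$,*
$$\Pr\Big[\frac{\sqrt n(\Gamma(Y_n)-\Gamma(0))}v\le z\Big]=\Phi(z)-\frac{b/v+b'(z^2-1)}{\sqrt n}\Phi'(z)+O(1/n).$$

*Proof of Lemma 10.* The characteristic function of $(\zeta_1,\zeta_1^2)$ has modulus $(1+4t_2^2)^{-1/4}e^{-t_1^2/(2+8t_2^2)}$, which vanishes at infinity. So Proposition 16 applies to (10). The quadratic Taylor term of (10) is
$$-\tfrac14\big((1-r)Q-2\sqrt{r(1-r)}\,\bar\zeta\big)^2+\tfrac14Q^2+\tfrac12\bar\zeta^2.$$
Hence $b=-\frac12(1-r^2)+\frac12+\frac12=(1+r^2)/2$.

Use the proposition at $z=z(n)$, where $z(t)=(x-tD)/(v\sqrt t)$. On $[n_-,n_+]$ we have
$$z'(t)=-(1+o(1))\frac D{v\sqrt t},\qquad z(n_-)\ge cL^{0.1},\qquad z(n_+)\le-cL^{0.1}.$$
The errors $O(1/n)$ sum to $O(L^{-0.4})$. The terms of order $n^{-1/2}$ form a Riemann sum, which tends to
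$$-\frac vD\int\big(b/v+b'(z^2-1)\big)\Phi'(z)\,dz=-\frac bD.$$
The second derivative of $\Phi(z(t))$ is $O(1/L)$, so the trapezoidal rule gives
$$\sum_{n=n_-}^{n_+}\Phi(z(n))=\int_{n_-}^{n_+}\Phi(z(t))\,dt+\frac12+o(1).$$

Let $\zeta$ be standard normal, and let $S$ be the positive solution of $SD+v\zeta\sqrt S=x$:
$$S=\Big(\frac{\sqrt{v^2\zeta^2+4Dx}-v\zeta}{2D}\Big)^2.$$
Then $\Phi(z(t))=\Pr[S\ge t]$. The variable $S$ has second moment $O(L^2)$, and it lies outside $[n_-,n_+]$ with probability $O(e^{-cL^{0.2}})$. Therefore
$$n_-+\int_{n_-}^{n_+}\Phi(z(t))\,dt=\mathrm ES+o(1)=\frac xD+\frac{v^2}{2D^2}+o(1),$$
because the cross term in $S$ is odd in $\zeta$. Adding the contributions proves the lemma. $\square$
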